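# On the Order of the Collineation Group of a Finite Translation Plane

Claude

*Autonomous unpublished manuscript*

> *We prove that a translation plane of large order $n$ with at least $n^{9/2+\varepsilon}$ collineations is Desarguesian or a Lüneburg plane. The exponent $9/2$ is best possible.*

## 1. Introduction

Let $V$ be a vector space of dimension $2d$ over $\mathbb F_p$, and set $n=p^d$. A *spread* of $V$ is a set of $n+1$ subspaces of order $n$, called *components*, any two of which intersect trivially. The cosets of the components are the lines of a *translation plane* $\mathcal A$ of order $n$. Its collineation group is $\mathrm{Aut}(\mathcal A)=V\rtimes G$, where the *translation complement* $G\le GL(V)$ is the stabilizer of the spread. We ask how large $\mathrm{Aut}(\mathcal A)$ can be when $\mathcal A$ is not Desarguesian, and which planes are extremal.

For compact connected planes the corresponding problem, with dimension in place of order, was solved by Salzmann, Betten, Hähl and others (see [S]). For instance, the group of a non-classical 16-dimensional plane has dimension at most 40, and this value occurs. For finite planes, Bruck's inequality for subplanes gives the bound $n^{O(\log\log n)}$ (cf. [M]), and we know of no better general bound in the literature for translation planes. The known characterizations prescribe the structure or the action of a group, for example $Sz(q)$ or $SL_2(q)$ on a plane of order $q^2$ (see [Li], [FJ], [BJJ], [JJB]). We make an assumption on the order of the group only.

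Three families are relevant (see [Lü], [JJB]). A Desarguesian plane has $n^{6+o(1)}$ collineations. The Lüneburg plane of order $n=q^2$, where $q$ is an odd power of 2, admits $Sz(q)$ and has exactly
$$
\lambda(n):=\tfrac12\,n^3(n+1)(\sqrt n-1)^2\log_2 n
$$
collineations. The Hall plane of order $n=q^2$ has $n^{9/2+o(1)}$ collineations. Our main result is the following.

**THEOREM 1.1.** *For every $\varepsilon>0$ there is $n_0$ such that a translation plane $\mathcal A$ of order $n\ge n_0$ with $|\mathrm{Aut}(\mathcal A)|\ge n^{9/2+\varepsilon}$ is Desarguesian or a Lüneburg plane.*

The Hall planes show that $9/2$ cannot be lowered, in any characteristic. Taking $\varepsilon=1/4$, we obtain an exact bound.

**Corollary 1.2.** *A non-Desarguesian translation plane of sufficiently large order $n$ has at most $\lambda(n)$ collineations, with equality precisely for the Lüneburg planes.*

The proof rests on the following estimates for subgroups. In each of them the exponent is attained in the Hall planes.

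**THEOREM 1.3.** *Let $\varepsilon>0$, let $n$ be sufficiently large, and let $H\le G$.*

*(i) If $H$ is a $p$-group fixing two components, then $|H|\le n^{1/2+\varepsilon}$.*

*(ii) If $H$ fixes pointwise a subplane of order $m$, then $|H|\le n^{2+\varepsilon}/m^2$.*

*(iii) If $H$ fixes two components, then $|H|\le n^{2+\varepsilon}$.*

We do not compute $n_0$, and we make no claim about planes that are not translation planes.

We use the classification of finite simple groups, and one classification theorem for planes. Foulser and Johnson [FJ] proved that if $n=q^2$ with $q>5$ and $G$ contains $SL_2(q)$, then $\mathcal A$ is a Desarguesian, Hall, Hering or Ott–Schaeffer plane. The groups of these planes are known ([Lü], [JJB]). For a Hall plane $|G|=O(q^5\log q)$, and the orbits on components have lengths $q+1$ and $q^2-q$. For the last two families $|G|=O(q^4\log q)$. Hence:

**(FJ)** *If $n=q^2$, $G$ contains $SL_2(q)$ and $\mathcal A$ is not Desarguesian, then $|G|\le n^{5/2+o(1)}$, and the stabilizer of any component has order at most $n^{2+o(1)}$.*

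Our treatment of planar $p$-elements builds on the work of Foulser [F1], [F2], [F3]. The division into cases according to invariant components and subplanes follows Ostrom [O]. The three parts of Theorem 1.3 are proved in Sections 2, 4 and 5. Section 3 deals with subgroups of Lie type, and Section 6 completes the proof of Theorem 1.1.

## 2. The Case of $p$-Groups

We first recall some standard facts (see [Lü], [JJB]). A *subplane* of order $m$ is a subspace $\pi$ of order $m^2$ whose non-zero intersections with the components form a spread of $\pi$. If $\pi\subsetneq\pi'$ are subplanes of orders $m$ and $m'$, then $m^2\le m'$. A subplane of order $\sqrt n$ is a *Baer subplane*, and a non-trivial group fixing it pointwise is a *Baer group*.

The linear maps of $\pi$ preserving each of its components form a field $F$, the *kernel* of $\pi$. If $\pi$ is Desarguesian, then $|F|=m$. Otherwise $|F|\le\sqrt m$.

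For $H\le G$, the space $\mathrm{Fix}(H)$ of fixed vectors either lies in a component or is a subplane. In the latter case $H$ is called *planar*. The components fixed by a planar group $H$ are exactly those of $\mathrm{Fix}(H)$, and they are isomorphic $H$-modules. We will use the following without comment.

- A non-trivial element of $G$ fixes at most $n$ vectors. An involution other than $-1$ fixes exactly $n$, so a planar involution fixes a Baer subplane.
- A $p$-group fixing two components is planar.
- A planar group of a Desarguesian plane has order at most $d$, and the subplanes of such a plane are Desarguesian.

We call a planar group *semiregular* if all its non-trivial elements have the same fixed space. This is automatic if its fixed subplane has order greater than $n^{1/4}$.

Parts (b) and (c) of the next lemma are essentially due to Foulser. Part (d) gives Theorem 1.3(i).

**Lemma 2.1.** *Let $Q\ne1$ be a planar $p$-group, and let $\pi=\mathrm{Fix}(Q)$ have order $m$ and kernel $F$.*

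*(a) There is $Q_1\trianglelefteq Q$ such that $Q/Q_1$ is abelian, $1<|Q/Q_1|\le|F|$, and $Q/Q_1$ acts faithfully on $\mathrm{Fix}(Q_1)$.*

*(b) If $Q$ is semiregular, it can be identified with an additive subgroup $D\subset F$ containing $1$, in such a way that $N_G(Q)$ acts on it by elements of $\Gamma L_1(F)$.*

*(c) If $Q=\langle x\rangle$, then all Jordan blocks of $x$ have the same size $k$, and $n=m^k$.*

*(d) $|Q|\le d^{\log_2d}\sqrt n$.*

**Proof:** Call a subspace $W$ *split* if $W=(W\cap X)\oplus(W\cap Y)$ for all distinct components $X,Y$ meeting $\pi$ non-trivially. If a linear map on a split subspace $W$ sends each $W\cap X$ into $X$, then its kernel and image are split. A non-zero split subspace $W$ contains $m+1$ subspaces of order $\sqrt{|W|}$ with trivial pairwise intersections, so $|W|\ge m^2$. Thus $\pi$ has no split subspaces other than $0$ and $\pi$.

In (c), the image of the last non-zero power of $x-1$ is a split subspace of $\pi$. It therefore equals $\pi=\ker(x-1)$, which proves (c).

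The space $V_2:=\{v:[v,Q]\subset\pi\}$ is split and larger than $\pi$. Let $W$ be a minimal split subspace with $\pi\subsetneq W\subset V_2$. For $g\in Q$ the map $g-1$ induces $\varphi_g:W/\pi\to\pi$, and $g\mapsto\varphi_g$ is a non-trivial homomorphism. By minimality, each $\varphi_g$ is zero or bijective. If $\varphi$ is a non-zero one, then $\varphi_g\varphi^{-1}\in F$ for all $g$. So (a) holds with $Q_1$ the pointwise stabilizer of $W$.

If $Q$ is semiregular, then $g-1$ is injective on $V_2/\pi$ for $g\ne1$. Hence $W=V_2$, and $Q$ embeds in $F\varphi$. The group $N_G(Q)$ normalizes $F$ and conjugates $\varphi$ into $F\varphi$. This gives (b).

Iterating (a), we obtain $Q=Q_0>\dots>Q_t>Q_{t+1}=1$. The subplanes $\pi_i=\mathrm{Fix}(Q_i)$ have orders $m_i$ with $m_i^2\le m_{i+1}$, so $t<\log_2d$. Let $j\le t$ be the largest index for which $\pi_j$ is Desarguesian. The index $|Q_i:Q_{i+1}|$ is at most $d$ for $i<j$, at most $m_j$ for $i=j$, and at most $\sqrt{m_i}$ for $i>j$. Therefore
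$$
|Q|\le d^{\,t}\,m_j\prod_{j<i\le t}\sqrt{m_i}\le d^{\,t}m_t\le d^{\,t}\sqrt n .
$$
If no such $j$ exists, then $|Q|\le\prod_{i\le t}\sqrt{m_i}\le m_t$. $\square$

From now on we argue along an arbitrary sequence of planes with $n\to\infty$. We fix a non-principal ultrafilter on the index set, and all assertions are meant for almost all terms. For a sequence of positive numbers $x$ put
$$
\delta(x):=\lim\frac{\log x}{\log n},
$$
and for a sequence of sets put $\delta(H):=\delta(|H|)$. This is the coarse dimension of [H]. For a subplane $\pi$ of order $m$ we write $\mu(\pi):=\delta(m)$. An inequality $\delta(H)\le c$ valid along all sequences is equivalent to a uniform bound $|H|\le C(\varepsilon)n^{c+\varepsilon}$ for every $\varepsilon>0$. In this form it may also be applied to subplanes of any order.

## 3. The Case of Groups of Lie Type

Throughout, $L$ and $L_i$ denote quasisimple groups of Lie type in characteristic $p$ with center of order prime to $p$. We write $\mathbb F_q$ for the field of definition of $L$, $S$ for a Sylow $p$-subgroup, $T$ for a Cartan subgroup and $\mathcal W$ for the Weyl group. We have $|L|\le|\mathcal W||S|^2|T|$. Also $|L|\le|S|^{5/2}$, unless $L$ has type $A_1$, $A_2$ or ${}^2A_2$.

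A $p$-subgroup of $G$ fixes a component, so it has $\delta\le3/2$ by Lemma 2.1. Hence a section $L$ of $G$ has rank $O(\sqrt{\log n})$, and $\log|\mathcal W|\le(\log n)^{1/2+o(1)}$.

We need the small non-trivial irreducible $\mathbb F_p$-modules of the groups of BN-rank one. They are given by Steinberg's tensor product theorem (see [KL, §5.4]).

- For $SL_2(q)$, those of order at most $q^3$ are the natural module $N$, its symmetric square $S^2N$, and two twisted tensor powers of $N$. These are $N_2$, of dimension 4 over $\mathbb F_{q^{1/2}}$, and $N_3$, of dimension 8 over $\mathbb F_{q^{1/3}}$.
- For $SU_3(q)$, those of order less than $q^8$ are the natural module and, if $p=3$, a module of dimension 7 over $\mathbb F_q$.
- For $Sz(q)$, the only one of order less than $q^5$ is the natural module, of order $q^4$.
- For ${}^2G_2(q)$, all have order at least $q^7$.

We also use two facts on coprime action (see [G]). First, an abelian $p'$-group acting faithfully on a $p$-group $U$ has order at most $|U|$. Second, Thompson's $A\times B$ lemma shows that if $R\le GL(M)$ has $O_p(R)=1$ and commutes with a $p$-group $S$, then $R$ is faithful on the fixed space of $S$ in $M$. The same holds for a $p'$-group $R$ acting on a $p$-group $M$.

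Let $\Lambda$ act on an $\mathbb F_p$-space $M$. Among all pairs $(H,W)$, where $H\le\Lambda$ and $W\ne0$ is an $H$-submodule with $|\Lambda:H|\dim W\le\dim M$, choose one with $\dim W$ minimal. Then $H$ is irreducible and primitive on $W$, since otherwise we could pass to a submodule, or to a block and its stabilizer. We call $(H,W)$ a *primitive reduction*. For two modules we proceed in the same way with the product of the dimensions.

**Lemma 3.1.** *Let $H\le G$ act irreducibly and primitively on each of one or two $\mathbb F_p$-spaces of dimension at most $2d$. Suppose that the common kernel $U$ is a $p$-group. Then $H/U$ has a normal subgroup of index $n^{o(1)}$ which is a central product $A\circ L_1\circ\dots\circ L_t$, where $A$ is an abelian $p'$-group and $t\le2\log_2(2d)$.*

**Proof:** An elementary abelian $r$-subgroup of $G$ with $r\ne p$ has rank at most $\log_2d+2$. Indeed, choose two irreducible submodules of $V$ that do not lie in a common component. Their common kernel is planar and has index at most $r^2$. Intersecting it with the kernels of further irreducible submodules gives a chain with factors of order $r$ and strictly increasing fixed subplanes. This chain has length at most $\log_2d$.

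Let $\overline H$ be one of the primitive images of $H$, let $Z$ be a maximal abelian normal subgroup of it, and put $C=C_{\overline H}(Z)$. We use the usual Clifford theory of primitive groups. The group $Z$ generates a field, so $|\overline H:C|\le2d$. The Fitting subgroup of $C$ has order at most $(2d)^2|Z|$. The layer $E$ has at most $\log_2(2d)$ quasisimple factors. The generalized Fitting subgroup contains its centralizer, and a simple group $J$ has $|\mathrm{Out}(J)|=O(\log|J|)$. It follows that
$$
|\overline H:ZE|\le(\log n)^{O(\log 2d)}=n^{o(1)}.
$$

The elements of $H/U$ that map into $ZE$ in each image form a normal subgroup. Modulo its center it is a subdirect product of non-abelian simple groups. So it is a central product of an abelian group and at most $2\log_2(2d)$ quasisimple groups. Its center is a $p'$-group, because $O_p(H/U)=1$.

An alternating factor has degree $O(\log 2d)$ by the first paragraph, since $p'$-subgroups lift to $H$. A factor of Lie type in another characteristic has order $(2d)^{O(\log 2d)}$ by the Landazuri–Seitz bounds [KL, §5.3]. We discard these factors, and those of bounded order, at a total cost of $n^{o(1)}$. $\square$

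Non-solvable groups with planar Sylow $p$-subgroups were studied in [JJ1] under a divisibility hypothesis. We need the following estimate.

**Lemma 3.2.** *Let $L\le G$ fix two components $X,Y$, and put $\mu=\mu(\mathrm{Fix}(S))$. Then $\delta(L)+2\mu\le3/2$, unless one of the following holds:*

*(a) $n=q^2$, and $L\cong SL_2(q)$ is irreducible on $X$;*

*(b) $n=q^4$, $L$ has type $A_1$, and $S$ is a Baer group;*

*(c) $n=q^4$, and $L\cong Sz(q)$ is irreducible on $X$.*

*In cases (b) and (c) we have $\delta(L)+2\mu\le7/4$, and $Z(S)$ is a Baer group for which the set $D$ of Lemma 2.1(b) is a field of order $q$.*

**Proof:** Assume that $\delta(L)+2\mu>3/2$, and put $a=\delta(q)$.

We begin with a remark on the types $A_1$ and $Sz$. Suppose that $a>0$ and $Z(S)$ is semiregular, and let $F$ be the kernel of its fixed subplane. The group $T$ acts on $Z(S)\cong\mathbb F_q$ as a subgroup of index at most 2 in $\mathbb F_q^*$. A subgroup of $T$ of index at most $d$ acts by multiplications from $F$, and it still generates $\mathbb F_q$. Therefore
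$$
D\ \text{is a subfield of $F$ of order } q. \tag{3.1}
$$

*Suppose first that $L$ is not of type $A_1$.* Then $S$ is non-abelian, hence not semiregular. So $\mu\le1/4$ and $\delta(L)>1$. As $\delta(S)\le1/2$, the rank of $L$ is bounded and $a>0$.

Let $L$ have type $A_2$. Take $1\ne x\in Z(S)$, and let $K$ be the kernel of $S$ on $\mathrm{Fix}(x)$. The torus $\{\mathrm{diag}(t,t^{-2},t)\}$ centralizes $x$, and $S/Z(S)$ is a sum of two non-isomorphic irreducible modules for it. Hence, if $K\not\le Z(S)$, then $K$ contains the radical $Q$ of a maximal parabolic subgroup. All non-trivial elements of $Q$ are conjugate to $x$, so $Q$ is semiregular. This contradicts Lemma 2.1(b), as $N_L(Q)$ induces a non-solvable group on $Q$. Thus $K\le Z(S)$. Lemma 2.1(d), applied in $\mathrm{Fix}(x)$, gives $2a\le1/4$. Then $\delta(L)\le1$, a contradiction.

If $L$ has type ${}^2A_2$, then $a>1/8$. A natural composition factor would give a root element at least $q^4>\sqrt n$ fixed vectors in $X$. So $n\ge q^7$ and $\delta(L)\le8/7$.

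In all remaining cases, therefore, $\delta(L)\le5/4$ and $\mu>1/8$. Let $S_1\ge S'$ be the subgroup given by Lemma 2.1(a). Its fixed subplane has order greater than $n^{1/4}$, so $S_1$ is semiregular. By Lemma 2.1(b), $S$ induces on $S_1$ a group of order at most $d$. Every non-central class of $S$ has $\delta>0$, whence $S_1\le Z(S)$. So $S$ has class two, and $L$ has type ${}^2A_2$, $B_2$ with $p=2$, or $Sz$.

- For ${}^2A_2$ we get $2a\le\delta(S/S_1)\le1/4$, a contradiction.
- For $B_2$, the group $S_1=Z(S)$ contains a long and a short root element. Their centralizers generate $L$ and preserve $\mathrm{Fix}(S_1)$. The kernel of $L$ on this subplane is then all of $L$, contrary to Lemma 2.1(a).
- For $Sz(q)$, the group $S_1=Z(S)$ is a Baer group, and $\sqrt n$ is a power of $q$ by (3.1). Since $q^4\le n<q^5$, we obtain (c).

*Now let $L$ have type $A_1$, with $\mu>1/4$.* Then $a>0$ and $S$ is semiregular. By (3.1) and Lemma 2.1(c), $\mathrm{Fix}(S)$ has order $q^j$, and $n=q^{jk}$ with $k\in\{2,3\}$. The inequality $(3/j+2)/k>3/2$ leaves $(k,j)=(2,1),(2,2),(3,1)$. The second pair gives (b). The first gives (a), because for odd $p$ a root element has blocks of sizes 3 and 1 on $N_2$.

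For the third pair, $p$ is odd and $X$ has exactly one non-trivial composition factor. If it is $N$ or $N_3$, the central involution splits off a non-zero trivial summand, contrary to Lemma 2.1(c). So it is $N_2$ or $S^2N$. The same holds for $Y$, and $L\cong PSL_2(q)$. An involution of $L$ then fixes $q^2$ or $q$ vectors in each of $X$ and $Y$. It is planar but not a Baer involution, which is impossible.

*Finally, let $L$ have type $A_1$, with $\mu\le1/4$.* Then $a>1/3$, so $X$ has exactly one non-trivial composition factor, which is $N$, $N_2$ or $N_3$.

For $N$, the obstruction to lifting the $S$-fixed vectors of $N$ to $S$-fixed vectors of $X$ is a $T$-invariant biadditive map from $C_N(S)\times S$ to a trivial module. It vanishes, since for large $q$ the irreducible $\mathbb F_pT$-modules $C_N(S)$ and $S$ are not dual. Thus $\mu\ge a$, a contradiction. For $N_3$ we have $\mu\le a/3+(1-8a/3)$. This gives $3a+2\mu\le2-5a/3<3/2$, again a contradiction.

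So the factor is $N_2$, both in $X$ and in $Y$. Let $t$ generate $\mathbb F_{\sqrt q}^*$. The element $\mathrm{diag}(t,t^{-1})$ is planar and fixes $n/q$ vectors of $X$. Hence $n=q^2$. Lemma 2.1(c) forces $p=2$, and (a) holds. $\square$

**Lemma 3.3.** *Two subgroups $L_1,L_2$ as in Lemma 3.2(b), fixing the same components $X,Y$, cannot commute.*

**Proof:** Suppose that they do, and put $J=L_1L_2$. The group $L_2$ acts non-trivially on $X\cap\mathrm{Fix}(S_1)$, which has order $q^2$ and is therefore irreducible. The quotient of $X$ by this subspace is an isomorphic $L_2$-module. So $L_2$ has no trivial factor on $X$, and by symmetry neither has $L_1$. Since $|X|=q^4$, it follows that $X=N\otimes_{\mathbb F_q}N$. For odd $p$, a product of root elements of $L_1$ and $L_2$ has blocks of sizes 3 and 1. Hence $p=2$.

Regard $X$ as the space of $2\times2$ matrices, with a diagonal subgroup $\Delta\cong SL_2(q)$ of $J$ acting by conjugation. Let $P=S_1\times S_2$ be chosen so that $B=P\cap\Delta$ has order $q$. Then $B$ is a Baer group. The groups $P$ and $\Delta$ fix subplanes of order $q$ inside $\mathrm{Fix}(B)$.

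Similarly, $Y=N\otimes N^\tau$ for a field automorphism $\tau$. As $B$ acts quadratically on $Y$, we have $\tau=1$. We identify $Y$ with $X$, so that the other components become graphs of elements $e\in GL(X)$.

If $e$ commutes with $\Delta$, it acts as a scalar $\alpha$ on the unique non-trivial $\Delta$-factor of $X$. The image of $e-\alpha$ is then a trivial $\Delta$-module, of order at most $q$. So $e^g-e$ is singular, hence zero, for all $g\in J$. Thus every component fixed by $\Delta$ is fixed by $J$.

Let $Z$ be a component of $\mathrm{Fix}(B)$ not fixed by $P$. The only Sylow 2-subgroup of $J$ containing $B$ is $P$, and every subgroup of $P$ properly containing $B$ has fixed subplane $\mathrm{Fix}(P)$. Hence $B$ is a Sylow subgroup of the stabilizer $J_Z$.

Suppose that an element $h\ne1$ of odd order in $J_Z$ normalizes $B$. After conjugating by an element of $P$ we have $h\in\Delta$, and then $\mathrm{Fix}(\langle B,h\rangle)=\mathrm{Fix}(\Delta)$. So $J$ fixes $Z$, a contradiction. Hence $B$ is self-normalizing in $J_Z$, and by Burnside's theorem $J_Z$ has a normal 2-complement. Its projection to $L_i$ has odd order and is normalized by $S_i$, so it is trivial. Thus $J_Z=B$, and $Z$ has more than $n+1$ images under $J$, which is absurd. $\square$

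## 4. The Case of a Fixed Subplane

The following statement contains Theorem 1.3(ii).

**Proposition 4.1.** *Let $\Lambda\le G$ fix a proper subplane $\pi$ pointwise. Then $\delta(\Lambda)+2\mu(\pi)\le2$. If $\delta(\Lambda)+2\mu(\pi)>3/2$, then $\pi$ is a Desarguesian Baer subplane and $p$ divides $|\Lambda|$.*

**Proof:** We will construct subplanes $\pi=\pi_0\subsetneq\dots\subsetneq\pi_j\ne V$ and collineation groups $\Lambda_i$ of $\pi_i$ fixing $\pi_{i-1}$ pointwise, for $1\le i\le j$. Put $\theta:=\delta\bigl(|\Lambda|/\prod|\Lambda_i|\bigr)$. The construction will ensure that either
$$
\theta+2\mu(\pi_j)\le3/2, \tag{4.1}
$$
or
$$
\theta\le1,\quad \pi_j\ \text{is a Desarguesian Baer subplane, and } p \text{ divides } |\Lambda|. \tag{4.2}
$$

Fix a component $X$ of $\pi$, and take a primitive reduction of the action of $\Lambda$ on $X/(X\cap\pi_0)$. If the resulting subgroup preserves a subplane $\pi_1$ strictly between $\pi_0$ and $V$, let $\Lambda_1$ be the group induced on $\pi_1$. We then repeat the step with $\pi_1$ and the kernel of this action.

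There are at most $\log_2d$ steps, and each loses a factor of at most $d$. We end with a subplane $\pi_j$ and a group $K$ with $\delta(K)=\theta$. This group fixes $\pi_j$ pointwise, preserves no larger proper subplane, and is primitive on a submodule $W/X_0$ of $X/X_0$, where $X_0=X\cap\pi_j$. Every non-trivial normal subgroup of $K$ has fixed space $\pi_j$. So $K$ is faithful on $W$, and its kernel $U$ on $W/X_0$ is a $p$-group. We apply Lemma 3.1 to $K/U$ and write $\mu=\mu(\pi_j)$.

*Suppose that $U\ne1$.* Lift the product of $A$ and the Cartan subgroups of the $L_i$ to an abelian $p'$-subgroup $A_1$ of $K$. An element of $A_1$ centralizing $U$ is trivial on $\mathrm{Fix}(U)$, hence trivial by Thompson's lemma. Thus $|A_1|\le|U|$, and
$$
\theta\le\delta(U)+2\delta(|K/U|_p)+\delta(A_1)\le2\delta(|K|_p)\le1 .
$$
This gives (4.1) if $\mu\le1/4$. If $\mu>1/4$, then $K$ is semiregular. By Lemma 2.1, $\pi_j$ has order $n^{1/2}$ or $n^{1/3}$, and $|K|_p$ is at most the order of its kernel. So $\theta\le\mu$ if $\pi_j$ is not Desarguesian, and $\theta\le2\mu$ otherwise. In each case (4.1) or (4.2) holds.

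*Suppose that $U=1$.* If $t=0$, then $\theta\le\delta(W/X_0)\le1-\mu$, and (4.1) holds. Otherwise write the central product as $L\circ R$ with $L=L_1$. The group $R$ acts faithfully on $\mathrm{Fix}(S)\supset\pi_j$. If $L$ is not one of the exceptions in Lemma 3.2, we append $\mathrm{Fix}(S)$ and $R$ to the chain and obtain (4.1). (If $\mathrm{Fix}(S)=\pi_j$, then $R=1$ and nothing is appended.)

Since $X_0\ne0$, the only possible exception is (b), and then $X$ has exactly one non-trivial $L$-factor. This factor must be $W/X_0$. So $R$ embeds in $\mathbb F_q^*$, and $\theta\le1$. If $\mu>1/4$, then $\pi_j=\mathrm{Fix}(S)$ is a Baer subplane. The $p$-elements of $L$ then act trivially on both $\pi_j$ and $V/\pi_j$, which is impossible since they generate $L$. So $\mu\le1/4$, and (4.1) holds. This completes the construction.

Both (4.1) and (4.2) give $\theta\le2-2\mu(\pi_j)$. Hence, for every $\varepsilon>0$ and all large $n$, there is a chain with $|\Lambda|\le(n/m_j)^{2+\varepsilon}\prod|\Lambda_i|$, where $m_j$ is the order of $\pi_j$. Let $m$ be the order of $\pi$. Induction on $n$ gives
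$$
|\Lambda|\le(n/m)^{2+\varepsilon}\,C^{\,\log_2(\log n/\log m)},
$$
because the right-hand side is multiplicative along chains. Here $C=C(\varepsilon)\ge1$ is chosen to cover the finitely many small orders. This proves the first assertion.

We now know that $\delta(\prod|\Lambda_i|)\le2\mu(\pi_j)-2\mu(\pi)$. So (4.1) implies $\delta(\Lambda)+2\mu(\pi)\le3/2$. Under (4.2), all the $\pi_i$ are Desarguesian, so $|\Lambda_i|\le d$ and $\delta(\Lambda)\le1$. Then $\delta(\Lambda)+2\mu(\pi)>3/2$ forces $\mu(\pi)>1/4$, that is, $\pi=\pi_j$. $\square$

We next describe the exceptional situation.

**Lemma 4.2.** *Let $H\le G$ preserve a Desarguesian Baer subplane $\pi$ with kernel $F$. Suppose that the kernel $K$ of $H$ on $\pi$ has order divisible by $p$. Then $K=B\rtimes C$, where $B\trianglelefteq H$ is a Baer $p$-group, and $V/\pi$ is an $F$-space on which $C$ acts faithfully by scalars. The set $D$ attached to $B$ contains the field generated by $C$. Moreover, $H$ has a subgroup $H_1\ge K$ of index at most $d$ such that*
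$$
H_1/B\le GL_F(\pi)\times GL_F(V/\pi).
$$

**Proof:** Let $B$ be the kernel of $H$ on $\pi\oplus V/\pi$. By Lemma 2.1(c), it contains all $p$-elements of $K$. Transport the action of $F$ to $V/\pi$ by the isomorphism $\varphi:V/\pi\to\pi$ from the proof of Lemma 2.1. Let $H_1$ consist of the elements that are $F$-linear on $\pi$.

Every element of $H$ conjugates $\varphi$ into $F\varphi$. So $H_1$ is $F$-linear on $V/\pi$, and $K$ acts there by scalars. Let $C$ be a complement to $B$ in $K$. The set $D$ contains $1$ and is closed under multiplication by $C$, so it contains the field generated by $C$. $\square$

## 5. The Case of a Fixed Component

Let $X,Y$ be distinct components, and let $\Gamma\le G$ fix both. In this section a *homology* is an element of $\Gamma$ fixing $X$ pointwise. The next statement contains Theorem 1.3(iii).

**Proposition 5.1.** *We have $\delta(\Gamma)\le2$. If $\delta(\Gamma)>3/2$, then one of the following holds:*

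*(1) $n=q^2$ and $\Gamma$ contains $SL_2(q)$;*

*(2) $\Gamma$ contains an abelian $p'$-group of homologies with $\delta>1/2$;*

*(3) $\Gamma$ contains a non-trivial homology, and a Baer $p$-group whose set $D$ contains a field $F_1\ne\mathbb F_2$. In addition, either $\delta(\Gamma)\le7/4$ or $|F_1|=\sqrt n$.*

**Proof:** Take a primitive reduction $(H,W_X,W_Y)$ for the modules $X$ and $Y$. There are three possibilities.

(α) The group $H$ is not faithful on $W_X\oplus W_Y$. The fixed space of the kernel is then an $H$-invariant proper subplane $\pi$. The kernel $K$ of $H$ on $\pi$ satisfies Proposition 4.1.

(β) The group $H$ is faithful, and $t=0$ in Lemma 3.1. Then $\delta(\Gamma)=\delta(A)\le2$.

(γ) The group $H$ is faithful, and $t\ge1$. For any factor $L$, write the central product as $L\circ R$. Then $R$ acts faithfully on $\pi=\mathrm{Fix}(S)$. In case (a) of Lemma 3.2 we have $\delta(\Gamma)\le2$, by (FJ) or because the plane is Desarguesian. Otherwise $\delta(L)\le2-2\mu(\pi)$.

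Thus, for large $n$, either $|\Gamma|\le n^{2+\varepsilon}$ or $|\Gamma|\le(n/m)^{2+\varepsilon}|\Gamma^*|$, where $\Gamma^*$ fixes two components of a plane of order $m<n$. Induction on $n$ yields $\delta(\Gamma)\le2$.

Now assume that $\delta(\Gamma)>3/2$. In case (β), the group induced by $A$ on $X$ has order at most $n$, so (2) holds.

In case (α), we have $\delta(K)+2\mu(\pi)>3/2$, so Lemma 4.2 applies, and
$$
\delta(\Gamma)\le1+\delta(B)+\delta(C)\le3/2+\delta(C).
$$
Hence $\delta(C)>0$, and $C$ generates a field $F_1\ne\mathbb F_2$. If $\delta(\Gamma)>7/4$, then $F_1=F$. The group $H_1/B$ preserves the $F$-lines determined by $X$ and $Y$ in $\pi$ and in $V/\pi$, so it is an abelian $p'$-group. A complement to $B$ in $H_1$ has $\delta>1$, and therefore is not faithful on $X$. Thus (3) holds.

In case (γ), every factor $L$ is one of the exceptions of Lemma 3.2. If one of them is of kind (a), we have (1). Otherwise $t=1$. Indeed, a factor of kind (c) has a commutative centralizer on $X$, and two factors of kind (b) are excluded by Lemma 3.3. Moreover, $\delta(\Gamma)\le7/4$.

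It remains to find a homology. Suppose that $\Gamma$ is faithful on $X$. For kind (b), the group $A$ is faithful on $X\cap\mathrm{Fix}(S)$, so $\delta(\Gamma)\le3/4+1/2$. For kind (c), it embeds in $\mathbb F_q^*$, so $\delta(\Gamma)\le5/4+1/4$. Both contradict our assumption, and (3) follows. $\square$

Let $E$ be the group of *shears* with axis $X$, that is, of elements of $G$ acting trivially on $X$ and on $V/X$. We regard $E$ as an additive group of maps $Y\to X$. Its non-zero elements are invertible, so an element of $E$ is determined by its value at one non-zero vector.

For odd $p$, the next lemma follows from Foulser's incompatibility theorem [F2]. Restrictions of this kind for $p=2$ were studied by Jha and Johnson [JJ2]. We prove the form that we need.

**Lemma 5.2.** *Let $B$ be a Baer $p$-group fixing $X$ and $Y$, whose set $D$ contains a field $F_1\ne\mathbb F_2$. Then $\delta(E)\le3/4$. If $|F_1|=\sqrt n$, then $\delta(E)\le1/2$.*

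**Proof:** Let $X_0$ and $Y_0$ be the fixed spaces of $B$ in $X$ and $Y$. They have order $m=\sqrt n$. Choose complements to them, and identify these with $X_0$ and $Y_0$ by means of $\varphi$. Then $t\in D$ acts on both $X$ and $Y$ as $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. For $e=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\eta\end{smallmatrix}\right)\in E$, the group $E$ contains the commutator
$$
c(e,t)=\begin{pmatrix}t\gamma&\ t\eta-\alpha t-t\gamma t\\0&-\gamma t\end{pmatrix}.
$$
Let $I$ be the additive group of all entries $\gamma$. At most $m$ elements of $E$ have $\gamma=0$, so $|E|\le m|I|$.

The element $c(e,t+t')-c(e,t)-c(e,t')$ has zero first column, so it vanishes. Thus $t\gamma t'+t'\gamma t=0$. For odd $p$ this gives $I=0$.

Let $p=2$. Taking $t'=1$ shows that every $\gamma\in I$ is $F_1$-linear. The $F_1$-span of $I$ consists of upper left entries of elements with $\gamma=0$, so it has order at most $m$.

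Fix $s\in F_1\setminus\mathbb F_2$, and suppose that $e,e'\in E$ have $\gamma'=s\gamma$. For $t\in F_1$, the elements $c(e',t)$ and $c(e,st)$ have the same first column, so they are equal. Every additive map of $F_1$-spaces is uniquely a sum of semilinear maps. Comparing the $F_1$-linear parts of the upper right entries gives
$$
(s^2+s)\,t^2\gamma=t\kappa\qquad(t\in F_1),
$$
with $\kappa$ independent of $t$. Putting $t=1$ and $t=s$, we get $\gamma=0$.

Hence $I\cap sI=0$, and $|I|^2\le m$. If $|F_1|=m$, any two non-zero elements of $I$ are proportional over $F_1$, so $|I|\le2$. $\square$

**Proposition 5.3.** *If $H\le G$ fixes a component $X$ and $\delta(H)>5/2$, then $\mathcal A$ is Desarguesian.*

**Proof:** Let $\Gamma$ be the stabilizer in $H$ of a second component $Y$. Then $\delta(H)=\delta(Y^H)+\delta(\Gamma)$, so $\delta(\Gamma)>3/2$ and Proposition 5.1 applies. In case (1) we conclude by (FJ).

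In the other cases $\Gamma$ contains a non-trivial homology. André's theorem [A] states that, in a finite group of perspectivities with a common axis, the elations act transitively on the centers of the non-trivial homologies. Hence $|E|\ge|Y^H|$. In case (3), Lemma 5.2 now gives $\delta(H)\le3/4+7/4$ or $\delta(H)\le1/2+2$, a contradiction.

In case (2), the group of homologies acts without fixed points on $Y\setminus\{0\}$ and has order greater than $\sqrt n$. It is therefore irreducible on $Y$ and generates a field $F$ of order $n$. The group $E$ is non-zero, since $\delta(Y^H)>1/2$, and it is closed under right multiplication by $F$. So $E=eF$ for some invertible $e$. The components other than $X$ are the graphs of the maps in $eF$, and the spread is Desarguesian. $\square$

## 6. The General Case

We now prove Theorem 1.1. Assume that $\delta(G)>5/2$ and that $\mathcal A$ is not Desarguesian. We must show that $\mathcal A$ is a Lüneburg plane. By Proposition 5.3, no subgroup with $\delta>5/2$ fixes a component.

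**Invariant subplanes.** By Proposition 5.1, every translation complement has $\delta\le4$. So if $H\le G$ preserves a proper subplane $\pi$, with kernel $K$ on $\pi$, then
$$
\delta(H)\le4\mu(\pi)+\delta(K). \tag{6.1}
$$
Suppose that $\delta(H)>5/2$. Then $\delta(K)+2\mu(\pi)>3/2$, so Proposition 4.1 and Lemma 4.2 apply, and $1/2<\delta(K)\le1$. In particular $C\ne1$, and $C_B(C)=1$.

Put $m=\sqrt n$. The group induced by $H_1$ on $\pi$ is a subgroup of $GL_2(m)$ with $\delta>3/2$. By Dickson's list of subgroups, it contains $SL_2(m)$. Since $K/B$ is central in $H_1/B$, the Frattini argument gives $H_1=B\,C_{H_1}(C)$. So $C_{H_1}(C)$ is a central extension of the induced group. For large $m$ the Schur multiplier of $SL_2(m)$ is trivial, so $G$ contains $SL_2(m)$. This contradicts (FJ). Hence no subgroup with $\delta>5/2$ preserves a proper subplane.

**Reduction to a central product.** The annihilators of the components form a $G$-invariant spread of $V^*$, which is also non-Desarguesian. Choose a primitive reduction $(H,W)$ of $G$ with $\dim W$ minimal over subspaces of both $V$ and $V^*$. Passing to the annihilator shows that $W$ is either the whole space or has dimension at most $d$.

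We may assume that $W\subset V$. Indeed, we will show that $n=q^2$ and that $G$ contains $Sz(q)$ in its natural representation, and this statement is unaffected by duality.

If $H$ had a non-trivial kernel on $W$, the fixed space of this kernel would give an $H$-invariant component or proper subplane. So $H$ is faithful on $W$. Lemma 3.1 provides a normal subgroup $H_0=A\circ L_1\circ\dots\circ L_t$ of $H$ with $\delta(H_0)>5/2$.

**Factors of BN-rank at least two.** Suppose that $L$ is such a factor, and write $H_0=L\circ R$. The group $S$ fixes a component $X$. Consider the parabolic subgroups $P\supset S$ of semisimple rank one, which generate $L$.

If $L$ moves $X$, choose such a $P$ that moves $X$. If $L$ fixes $X$, then it fixes a second component, being normal in $H_0$, and we choose $P$ arbitrarily. In both cases $Q=O_p(P)\ne1$ fixes two components. Thus $PR$ preserves the proper subplane $\pi=\mathrm{Fix}(Q)$. Hence $\delta(PR)\le5/2$, and so $\delta(L)>0$.

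It follows that the rank of $L$ or $q$ tends to infinity. So either $Q$ is non-abelian, or $P$ induces a non-solvable group on $Q$. By Lemma 2.1(b), $Q$ is not semiregular, and $\mu(\pi)\le1/4$. Now (6.1) and Proposition 4.1 give
$$
\delta(PR)\le4\mu(\pi)+\bigl(3/2-2\mu(\pi)\bigr)\le2 .
$$
Since $|L:P|\le|\mathcal W||Q|$ and $\delta(Q)\le1/2$, we obtain $\delta(H_0)\le5/2$, a contradiction.

**Factors of BN-rank one.** Let $W_0$ be an irreducible $H_0$-submodule of $W$, with endomorphism field $F$. It is faithful, because $W$ is homogeneous. We have $W_0=M_1\otimes_F\dots\otimes_FM_t$, where $M_i$ is an absolutely irreducible $FL_i$-module of dimension $k_i\ge2$. By the list in Section 3, $|L_i|\le|M_i|^{3/2}$. Hence
$$
|H_0|\le|F|^{\,1+\frac32\sum k_i}\le|W_0|^2 . \tag{6.2}
$$
So $\delta(W_0)>5/4$, which forces $W_0=W=V$. Note that $|H_0|>|V|^{5/4}$, and in particular $t\ge1$.

Every $k_i$ is even. Indeed, a non-central involution of $L_i$ fixes a subspace of half the dimension in $V$, and therefore also in $M_i$. If there is no such involution, then $L_i\cong SL_2(q)$ with $q$ odd, whose faithful absolutely irreducible modules in characteristic $p$ have even dimension.

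Suppose that $t\ge2$. By (6.2), $1+\frac32\sum k_i>\frac54\prod k_i$, which leaves only $t=2$ and $k_1=k_2=2$. Then $n=|F|^2$, and $L_i\cong SL_2(q_i)$ with $\mathbb F_{q_i}\subset F$. Since $|H_0|>|F|^5$, one of these subfields is $F$. This contradicts (FJ).

Thus $t=1$, and we write $L=L_1$. If $k_1=2$, the inequality $|F||L|>|F|^{5/2}$ gives $L\cong SL_2(q)$ and $V=N$. If $k_1\ge4$, then $|L|>|V|$. So $V$ is an irreducible $\mathbb F_pL$-module from our list, of even dimension over $F$. The module $N_3$ is excluded, because for it $|F||L|<q^{10/3}=|V|^{5/4}$. Three possibilities remain:

- $L$ has type $A_1$, $n=q$ and $V=N$;
- $L$ has type $A_1$, $n=q$ and $V=N_2$;
- $L\cong Sz(q)$, $n=q^2$ and $V$ is the natural module.

In each case $L$ fixes no component, and its only proper subgroups of index at most $n+1$ are the Borel subgroups, which have index $n+1$. So the spread is the $L$-orbit of a subspace of order $n$ invariant under a Borel subgroup.

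As a module for a Borel subgroup, $V$ is uniserial. The orders of its successive factors in the three cases are
$$
(q,q),\qquad(\sqrt q,\,q,\,\sqrt q),\qquad(q,q,q,q).
$$
In the second case there is no invariant subspace of order $n$. In the other two cases there is exactly one, so there is at most one $L$-invariant spread. For $N$ it is the Desarguesian spread, which we have excluded. For $Sz(q)$ it is the Lüneburg spread. This completes the proof of Theorem 1.1. $\square$
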